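# Multiplying curves on surfaces in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every compact oriented surface, a product of multicurves in the Kauffman bracket skein algebra can be expanded in the multicurve basis in polynomial time. Such algorithms were known for the torus and the one-holed torus. Our algorithm applies to all links of bounded width in the thickened surface. As an application, for fixed $g$, the Jones polynomial of a link in $b$-bridge position with respect to a genus $g$ Heegaard surface, given by a word of length $m$, can be computed in time $4^b m^{O(g)}$. We also show that the surface has to be fixed: if it is part of the input, then computing a single structure constant is #P-hard.

## 1. Introduction

This paper is about the complexity of multiplication in the Kauffman bracket skein algebra $\mathrm{Sk}(\Sigma)$ of a compact oriented surface $\Sigma$. The multicurves on $\Sigma$ form a basis of this algebra [P], so any two of them satisfy an identity

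$$\alpha\,\beta=\sum_\gamma c_{\alpha\beta}^{\gamma}\,\gamma ,\qquad c_{\alpha\beta}^\gamma\in\mathbb Z[q^{\pm1}]. \tag{1.1}$$

We measure a multicurve by its number of intersections with a fixed triangulation. If $\alpha$ and $\beta$ have size $n$, then the right hand side of (1.1) has polynomial length. Computing it from the definition, however, requires summing over as many as $2^{\Theta(n^2)}$ smoothings. The problem is whether it can be computed in polynomial time.

We answer this question and give an application.

- For every fixed surface, closed or not, the product of any number of multicurves of total size $n$ can be expanded in time $n^{6|\chi(\Sigma)|+O(1)}$ (Theorem 4.3). The exponent must grow at least linearly with the genus (Proposition 6.4).
- If the surface is part of the input, then computing $c_{\alpha\beta}^{\emptyset}$ is #P-hard, both for planar and for closed surfaces (Theorem 6.3).
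- The Jones polynomial can be computed in polynomial time for links presented with boundedly many bridges over a Heegaard surface of fixed genus (Theorem 5.3).

Earlier work on (1.1) concerns small surfaces. Frohman and Gelca found a closed formula for the torus [FG]. An algorithm for the four-holed sphere was given in [BMPSW], and Bousseau expressed the structure constants of the four-holed sphere and the one-holed torus by broken lines [Bo]. The closest result is that of Wang and Wong [WW], who gave a polynomial time algorithm for the one-holed torus. As far as we know, no polynomial bound has been published for any surface of genus at least two. Part of the interest in the constants comes from their positivity properties in the bracelets and bands bases [T]. Our result covers these bases too.

The Jones polynomial is #P-hard in general [JVW]. It can be computed in polynomial time for closed braids on boundedly many strands [MS] and for diagrams of bounded tree-width [MM]. These results do not apply to knots lying on a fixed surface, since already the torus knots have no diagrams of bounded tree-width [MPSS]. Theorem 5.3 applies, for example, to all twisted torus knots.

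The algorithm avoids the sum over smoothings. It writes a link as a product of matrices, evaluates the product in a quantum torus, and reads off the multicurves from leading terms. Both ingredients are known. The map to the quantum torus and its leading terms are due to Bonahon and Wong [BW], and we use Lê's extension of this map to stated skeins [Le]. The expression of a simple loop through an ordered product of $2\times2$ matrices comes from combinatorial quantization [AGS, BFK]; see [Fa] for its relation to stated skeins and [BBJ] for a categorical version. We prove the form of it that we need. Our contribution is the resulting algorithms, together with the lower bounds.

Section 2 recalls stated skeins and the quantum trace. In Section 3 we encode links by words and prove the matrix formula. Section 4 contains the multiplication algorithm, and Section 5 the application to the Jones polynomial. In Section 6 we let the surface vary.

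## 2. Skein algebras and the quantum trace

In this section we fix notation and state the results that we use. Surfaces are compact, connected and oriented. Until Section 4.2, the surface $\Sigma$ has nonempty boundary and is not a disc. Put $R=\mathbb Z[q^{\pm1/2}]$ and $\delta=-q^2-q^{-2}$.

Running times count bit operations. They are stated up to a constant factor depending on $\Sigma$ and on the choices fixed below. Constants implied by $O(\cdot)$ may depend on the same data, **except in exponents of $m$ and $n$, where they are absolute**.

### 2.1. The skein algebra

The algebra $\mathrm{Sk}(\Sigma)$ is spanned over $R$ by framed links in $\Sigma\times[0,1]$, drawn as diagrams on $\Sigma$, modulo the Kauffman relations. A crossing equals $q$ times its $A$-smoothing plus $q^{-1}$ times its $B$-smoothing, and a contractible circle without crossings equals $\delta$. The product $\alpha\beta$ places $\alpha$ above $\beta$.

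A *multicurve* is a disjoint union of non-contractible simple closed curves, up to isotopy. The multicurves, including $\emptyset$, form an $R$-basis [P].

Adding a positive kink multiplies a diagram by $-q^3$. Hence, if knot diagrams $D,D'$ represent isotopic unframed knots, then

$$D=(-q^3)^{\mathrm{wr}(D)-\mathrm{wr}(D')}D', \tag{2.1}$$

where $\mathrm{wr}$ is the writhe.

### 2.2. Normal coordinates

Fix an open arc $e\subset\partial\Sigma$ and remove the rest of $\partial\Sigma$. The result is a punctured surface with one boundary edge. Fix an ideal triangulation $\Delta$ of it, with edges $e_0=e,e_1,\dots,e_N$. Here

$$N=1-3\chi(\Sigma).$$

A multicurve $\gamma$ is determined by its normal coordinates $\mu(\gamma)\in\mathbb N^N$, which are its minimal intersection numbers with $e_1,\dots,e_N$. We set $\mu_0=0$. A vector occurs if and only if, in each triangle, the three entries have even sum and satisfy the triangle inequalities.

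Let $\Lambda$ be the set of these vectors, and let $\gamma_\mu$ be the multicurve with coordinates $\mu$. Its *size* is $|\gamma_\mu|=|\mu|=\sum_i\mu_i$. It can be drawn from $\mu$ in time polynomial in $|\mu|$. Changing $\Delta$ changes sizes by at most a constant factor.

Call an element of $R$ *$n$-small* if its exponents are $O(n^2)$ in absolute value and its coefficients have $O(n^2)$ bits. Arithmetic with such elements takes time $n^{O(1)}$.

**Lemma 2.1.** *Let $D$ be a link diagram with $O(n^2)$ crossings and $O(n)$ components, meeting the edges of $\Delta$ in at most $n$ points. Then $D=\sum a_\gamma\gamma$, where $|\gamma|\le n$ and each $a_\gamma$ is $n$-small. The sum has $O(n^N)$ terms.*

*Proof.* There are $2^{O(n^2)}$ smoothings, each with $O(n^2)$ circles. Smoothing crossings, deleting circles and passing to normal position do not increase the number of points on the edges. Finally, at most $(n+1)^N$ vectors have size at most $n$. ∎

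### 2.3. Stated skeins

The *stated skein algebra* $\mathcal S$ of [Le] also allows strands that end on $e\times[0,1]$, at distinct heights. Each endpoint carries a *state* $+$ or $-$.

We draw $e$ horizontally and use diagrams whose endpoint heights decrease from left to right, the direction of $e$ being that of the defining relations in [Le]. In a product $\alpha\beta$, the diagram $\alpha$ then passes over $\beta$, and its endpoints lie to the left of those of $\beta$. With rows and columns indexed by $+,-$, put

$$C=\begin{pmatrix}0&q^{-1/2}\\-q^{-5/2}&0\end{pmatrix},\qquad C^{-1}=\begin{pmatrix}0&-q^{5/2}\\ q^{1/2}&0\end{pmatrix}.$$

Besides the Kauffman relations, the following local relations hold in $\mathcal S$.

- **Arc relation.** An arc that cuts off an empty half-disc along $e$, with left state $\varepsilon$ and right state $\eta$, equals the scalar $C(\varepsilon,\eta)$.
- **Cutting relation.** Push a strand running next to $e$ onto $e$ and cut it there. The original diagram is the sum of the four diagrams with new left state $\varepsilon$ and new right state $\eta$, with coefficients $C^{-1}(\varepsilon,\eta)$.

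Regarding a link as a stated skein defines an algebra homomorphism $\mathrm{Sk}(\Sigma)\to\mathcal S$.

### 2.4. The quantum trace

**Theorem 2.2** ([BW, Theorem 11 and the proof of Proposition 29], [Le]). *There are an antisymmetric integer matrix $(b_{ij})$ and an $R$-algebra homomorphism*

$$\mathrm{Tr}\colon\mathcal S\longrightarrow\mathbb T=R\langle z_0^{\pm1},\dots,z_N^{\pm1}\rangle/(z_iz_j=q^{b_{ij}}z_jz_i)$$

*with the following property. Write $z^\nu=z_0^{\nu_0}\cdots z_N^{\nu_N}$. For every $\mu\in\Lambda$, the coefficient of $z^\mu$ in $\mathrm{Tr}(\gamma_\mu)$ is a power of $q^{1/2}$, and every monomial $z^\nu$ occurring in $\mathrm{Tr}(\gamma_\mu)$ satisfies $\nu_i\le\mu_i$ for all $i$.*

The map is given by an explicit state sum, which has exponentially many terms. We shall use that sum only for finitely many arcs depending on $\Sigma$.

Order the monomials lexicographically. Then $\mathrm{Tr}(\gamma_\mu)$ has leading monomial $z^\mu$, with invertible coefficient. In particular, $\mathrm{Tr}$ is injective on $\mathrm{Sk}(\Sigma)$.

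## 3. Words and transfer matrices

In this section we describe links by words and express the skein of a word as a product of matrices.

### 3.1. Words

Fix a spanning tree of the dual graph of $\Delta$, rooted at the triangle containing $e$. Each interior edge of $\Delta$ that is not dual to a tree edge defines a loop $x_j$. This loop starts at $e$, follows the tree, crosses the edge in a chosen direction, and returns along the tree. The $x_j$ freely generate $\pi_1(\Sigma,e)$.

For each $x=x_j^{\pm1}$, fix an arc diagram in the class $x$ that starts on $e$ and ends further to the right on $e$. We take it to be *descending*: at each self-crossing, the earlier passage is the upper one. Let $X_x$ be the $2\times2$ matrix over $\mathcal S$ whose $(\varepsilon,\eta)$ entry is this arc with states $\varepsilon$ and $\eta$.

Consider strands running parallel to $e$, numbered starting from the one nearest to $e$. We use the following *letters*.

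- $\subset_i$ creates two strands, in positions $i$ and $i+1$, joined on the left.
- $\supset_i$ joins strands $i$ and $i+1$ on the right.
- $\sigma_i^{\pm1}$ crosses strands $i$ and $i+1$.
- $x_j^{\pm1}$ sends the last strand once around the corresponding loop.

**Definition 3.1.** A *word* of *length* $m$ is a sequence $w=w_1\cdots w_m$ of composable letters that begins and ends with no strands. Its *width* is the largest number of strands between two consecutive letters.

Its diagram $D(w)$ is obtained as follows. Take a thin rectangle $Q=[0,m]\times[0,1]$ with bottom side in $e$, and draw $w_t$ in $[t-1,t]\times[0,1]$. If $w_t=x_j^{\pm1}$, the last strand leaves $Q$ through the top side, follows a copy of the chosen arc outside $Q$, and returns. Earlier excursions pass over later ones.

Any two excursions can be drawn with $O(1)$ mutual crossings. Thus $D(w)$ has $O(m^2)$ crossings, meets the edges of $\Delta$ in $O(m)$ points, and can be constructed in time $m^{O(1)}$. Concatenating words multiplies their diagrams.

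**Remark 3.2.** Place the letters in consecutive slabs of $\Sigma\times[0,1]$, from top to bottom. Then $\subset_i$ and $\supset_i$ are maxima and minima, and the other letters generate the braid groups of $\Sigma$ [Be]. So the words of width at most $k$ describe the links in Morse position that meet each generic level surface in at most $k$ points.

### 3.2. The word of a multicurve

A multicurve may cross the triangulation many times, but it always has a word of width two.

**Lemma 3.3.** *Given a multicurve $\gamma$ of size $n$, one can compute in time $n^{O(1)}$ a word $w$ of width at most $2$ and length at most $3n$, and an integer $s=O(n^2)$, such that $D(w)=(-q^3)^s\gamma$.*

*Proof.* A multicurve is the product of its components, so we may assume that $\gamma$ is connected. Put it in normal position.

Among the triangles met by $\gamma$, choose one nearest to the root of the tree. The path from $e$ along the tree enters this triangle through a side that $\gamma$ does not cross. Hence the arcs of $\gamma$ in this triangle are parallel. Continue the path to the nearest of them. This gives a simple path $\tau$ that meets $\gamma$ only at its endpoint.

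The class $\tau\gamma\tau^{-1}\in\pi_1(\Sigma,e)$ is therefore represented by a simple based loop isotopic to $\gamma$. Listing the non-tree edges crossed by $\gamma$ writes this class as a product $y_1\cdots y_\ell$ of letters $x_j^{\pm1}$, with $\ell\le n$. Set

$$w=\ \subset_1\,y_1\cdots y_\ell\,\supset_1 .$$

We claim that $D(w)$ and $\gamma$ are isotopic as unframed knots. Let $\Sigma'$ be the complement of a thin boundary collar. Choose $p\in\partial\Sigma'$ near $e$, and a segment $J$ from $p$ to a point $p'$ inside the collar. For a loop $\lambda\colon[0,1]\to\Sigma'$ based at $p$, define

$$K(\lambda)=\{(\lambda(t),1-t):0\le t\le1\}\ \cup\ (J\times\{0,1\})\ \cup\ (\{p'\}\times[0,1]).$$

This is an embedded circle for every $\lambda$. Consequently, a based homotopy of $\lambda$ gives an isotopy of $K(\lambda)$.

In $D(w)$, the second strand is descending, while the first has no crossings and runs next to the boundary. Thus $D(w)$ represents $K(y_1\cdots y_\ell)$. This knot is isotopic to $K(\lambda)$, where $\lambda$ is the simple based loop found above.

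Since $\lambda$ is simple, we can slide $K(\lambda)$ across the rectangle $J\times[0,1]$ into the annulus $\lambda\times[0,1]$. There it is an essential simple closed curve, so it is isotopic to the core. This proves the claim. By (2.1), we may take $s=\mathrm{wr}(D(w))$. ∎

### 3.3. Transfer matrices

To a letter with $k$ incoming and $k'$ outgoing strands we assign a matrix $M$ over $\mathcal S$, with rows indexed by $\{\pm\}^k$ and columns by $\{\pm\}^{k'}$. It acts as the identity on the strands not involved. On the other strands it is defined as follows.

- $M(\subset_i)$ creates states $\varepsilon_i,\varepsilon_{i+1}$ with coefficient $C^{-1}(\varepsilon_{i+1},\varepsilon_i)$.
- $M(\supset_i)$ removes states $\varepsilon_i,\varepsilon_{i+1}$ with coefficient $C(\varepsilon_{i+1},\varepsilon_i)$.
- $M(\sigma_i^{\pm1})=q^{\pm1}I+q^{\mp1}M(\supset_i)M(\subset_i)$, where $\sigma_i$ is the crossing whose $A$-smoothing is parallel to $e$.
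- $M(x)=X_xC^{-1}$ on the last strand, for $x=x_j^{\pm1}$.

**Proposition 3.4.** *For every word $w=w_1\cdots w_m$, we have in $\mathcal S$*

$$D(w)=M(w_1)M(w_2)\cdots M(w_m).$$

*Proof.* By the Kauffman relation, we may assume that no letter $\sigma_i^{\pm1}$ occurs. Let $k_t$ be the number of strands between $w_t$ and $w_{t+1}$. At that place, apply the cutting relation to strand 1. Then push strand 2 through the gap and cut it, and continue until all $k_t$ strands are cut.

After doing this for every $t$, the diagram consists of $m$ pieces. The endpoints of an earlier piece lie to the left of those of a later piece, and its strands pass over those of the later piece. The diagram is therefore the ordered product of its pieces.

Let $P_t$ be the matrix whose entries are the $t$-th piece with all choices of incoming and outgoing states. We have shown that

$$D(w)=\prod_{t=1}^m P_t\,(C^{-1})^{\otimes k_t},$$

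with the factors in increasing order of $t$.

From left to right, the endpoints of the $t$-th piece are the incoming ones $k_{t-1},\dots,1$, followed by the outgoing ones $1,\dots,k_t$. The strands not involved in $w_t$ are nested arcs. By the arc relation each contributes a factor $C$, which cancels against its factor $C^{-1}$.

An excursion contributes $X_xC^{-1}$, and a letter $\supset_i$ contributes $C(\varepsilon_{i+1},\varepsilon_i)$. A letter $\subset_i$ contributes

$$\sum_{\eta,\eta'}C(\eta,\eta')\,C^{-1}(\eta,\varepsilon_i)\,C^{-1}(\eta',\varepsilon_{i+1})=C^{-1}(\varepsilon_{i+1},\varepsilon_i).$$

Hence $P_t(C^{-1})^{\otimes k_t}=M(w_t)$. ∎

**Example 3.5.** For the word of a connected curve in Lemma 3.3, let $W=X_{y_1}C^{-1}\cdots X_{y_\ell}C^{-1}$. Then

$$D(w)=-q^2W_{++}-q^{-2}W_{--}.$$

For $\ell=0$ this is $\delta$, as it should be.

## 4. The multiplication algorithm

In this section we first compute the quantum trace of a word, and then recover its expansion in multicurves.

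### 4.1. Expanding a word

**Lemma 4.1.** *For a word $w$ of length $m$ and width $k$, the element $\mathrm{Tr}(D(w))$ can be computed in time $2^km^{N+O(1)}$. Its exponents in the $z_i$ are $O(m)$, and its coefficients are $m$-small.*

*Proof.* Apply $\mathrm{Tr}$ to the entries of the matrices in Proposition 3.4. Starting with $v_0=1$, compute the row vectors

$$v_t=v_{t-1}\,\mathrm{Tr}(M(w_t)).$$

Each has at most $2^k$ entries, and $v_m=\mathrm{Tr}(D(w))$.

An entry of $v_t$ is a sum of at most four entries of $v_{t-1}$, each multiplied on the right by an element of a fixed finite subset of $\mathbb T$. One step therefore changes the exponents of the $z_i$ by $O(1)$. So every entry has $O(m^{N+1})$ monomials.

Restoring the order of the variables changes the exponent of $q$ by $O(m)$ in each step. The sum of the absolute values of the integer coefficients of an entry, maximized over the entries, grows by at most a constant factor per step. Hence all coefficients remain $m$-small, and each step takes time $2^km^{N+O(1)}$. ∎

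**Theorem 4.2.** *For a word $w$ of length $m$ and width $k$, the expansion of $D(w)$ in the multicurve basis can be computed in time*

$$\bigl(2^km^N+m^{2N}\bigr)\,m^{O(1)}.$$

*Proof.* Write $D(w)=\sum_\mu a_\mu\gamma_\mu$. By Lemma 2.1 there are $O(m^N)$ terms, each with $|\mu|=O(m)$ and with $a_\mu$ $m$-small. Compute $f=\mathrm{Tr}(D(w))$ by Lemma 4.1. While $f\ne0$, repeat the following steps.

1. Find the leading term $a\,z^\mu$ of $f$.
2. Compute $\mathrm{Tr}(\gamma_\mu)$ by Lemmas 3.3 and 4.1, and let $u$ be its leading coefficient.
3. Output $au^{-1}\gamma_\mu$, and replace $f$ by $f-au^{-1}\mathrm{Tr}(\gamma_\mu)$.

We claim that $f$ is always the sum of the terms $a_\nu\mathrm{Tr}(\gamma_\nu)$ that have not yet been output. This holds at the start. Suppose it holds before step 1, and let $\mu$ be the largest remaining index with $a_\mu\neq0$. By Theorem 2.2, the leading term of $f$ is $a_\mu uz^\mu$, and $u$ is a power of $q^{1/2}$. So step 2 is defined, and step 3 outputs and removes exactly the term indexed by $\mu$. This proves the claim.

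It follows that the output is correct and that there are $O(m^N)$ rounds. The claim also shows that $f$ always has $O(m^{N+1})$ monomials, with $m$-small coefficients. The word in step 2 has width at most two and length $O(m)$, so each round takes time $m^{N+O(1)}$. ∎

### 4.2. Products on an arbitrary surface

If $\Sigma$ is closed of genus $g\geq1$, let $\Sigma^\circ$ be the complement of an open disc. Every link in $\Sigma\times[0,1]$ can be isotoped into $\Sigma^\circ\times[0,1]$. We specify multicurves and words on $\Sigma$ by representatives on $\Sigma^\circ$, and we measure them there. In this case $N=6g-2$.

The skein algebras of the disc and the sphere equal $R$. The next theorem covers all other surfaces.

**Theorem 4.3.** *Let $\Sigma$ be a surface other than the disc and the sphere. Given nonempty multicurves $\alpha_1,\dots,\alpha_r$ of total size $n$, the expansion of $\alpha_1\cdots\alpha_r$ in the multicurve basis of $\mathrm{Sk}(\Sigma)$ can be computed in time $n^{2N+O(1)}$. Moreover, Theorem 4.2 also holds when $\Sigma$ is closed.*

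*Proof.* Suppose first that $\partial\Sigma\ne\emptyset$. Concatenate the words given by Lemma 3.3. The result has width two and length at most $3n$, and its diagram is $\alpha_1\cdots\alpha_r$ times a known power of $-q^3$. Apply Theorem 4.2.

Now let $\Sigma$ be closed. Inclusion induces an algebra homomorphism $\mathrm{Sk}(\Sigma^\circ)\to\mathrm{Sk}(\Sigma)$. We compute the expansion on $\Sigma^\circ$, replace every component that is contractible in $\Sigma$ by $\delta$, and collect the multicurves that are isotopic in $\Sigma$.

Two multicurves are isotopic if and only if their components can be matched by free homotopies of unoriented curves [FM, Chapter 1]. Contractibility and free homotopy of curves on a fixed surface can be tested in linear time [EW]. There are $O(n^{2N})$ pairs of terms to compare, so collecting them takes time $n^{2N+O(1)}$. The same argument applies to the expansion of a word. ∎

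The *bracelets* and *bands* bases are obtained by replacing $j\ge1$ parallel copies of a curve with the $j$-th monic Chebyshev polynomial of that curve, of the first or second kind respectively [T].

**Corollary 4.4.** *For every fixed surface, multiplication in the bracelets basis and in the bands basis takes polynomial time.*

*Proof.* The components of a multicurve fall into boundedly many isotopy classes. Both changes of basis, and their inverses, are therefore products of boundedly many explicit changes of basis in one variable. They do not increase the size. ∎

## 5. Relation to the Jones polynomial

In this section we fix an orientation preserving embedding $\iota\colon\Sigma\times[0,1]\to S^3$. Replacing a closed surface by $\Sigma^\circ$, we assume that $\partial\Sigma\ne\emptyset$. The Kauffman bracket in $S^3$ defines a linear map

$$\langle\,\cdot\,\rangle\colon\mathrm{Sk}(\Sigma)\to R,\qquad\langle\emptyset\rangle=1.$$

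By Theorem 4.2, it is enough to evaluate this map on multicurves. We do so by comparing multicurves with cables of finitely many links.

### 5.1. Cables of short curves

The following lemma is a variant of the usual argument for finite generation of skein algebras; compare [AF].

**Lemma 5.1.** *Every $\mu\in\Lambda$ can be written as*

$$\mu=\mu(\beta_0)+\sum_{i=1}^Na_i\,\mu(\beta_i),\qquad a_i\in\mathbb N,$$

*where $\beta_1,\dots,\beta_N$ are connected curves with all coordinates at most $2$, and $\beta_0$ is a multicurve with all coordinates at most $2N$.*

*Proof.* The monoid $\Lambda$ is generated by its indecomposable nonzero elements. Such an element belongs to a connected curve, which defines a closed non-backtracking walk in the dual graph.

Suppose that this walk uses an oriented edge twice. Splitting it there gives two closed non-backtracking walks. The edge counts of any such walk lie in $\Lambda$, because each passage through a triangle uses two different sides. This contradicts indecomposability. Hence all coordinates of an indecomposable element are at most $2$.

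By Carathéodory's theorem for cones, $\mu=\sum_{i=1}^Nt_i\mu(\beta_i)$ with real $t_i\ge0$ and indecomposable $\mu(\beta_i)$. Put $a_i=\lfloor t_i\rfloor$. The remainder is an integer vector that satisfies the parity conditions and the triangle inequalities, and its coordinates are at most $2N$. ∎

For $|\mu|\le n$, exhaustive search finds such a decomposition in time $n^{N+O(1)}$. Choose one and put

$$Y_\mu=\beta_0\,\beta_1^{a_1}\cdots\beta_N^{a_N}.$$

By Theorem 2.2, the leading term of $\mathrm{Tr}(Y_\mu)$ is a power of $q^{1/2}$ times $z^\mu$. Together with Lemma 2.1, this gives

$$Y_\mu=u_\mu\gamma_\mu+\sum_{\nu<\mu,\ |\nu|\le|\mu|}r_{\mu\nu}\gamma_\nu , \tag{5.1}$$

where $u_\mu$ is a power of $q^{1/2}$ and $<$ is the lexicographic order.

The dual graph of $\Delta$ is embedded in $S^3$ by $\iota$. Fix a planar diagram of it, and let $h$ be the largest number of points in which a horizontal line meets this diagram.

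**Lemma 5.2.** *For $|\mu|\le n$, the bracket $\langle Y_\mu\rangle$ can be computed in time $n^{O(hN)}$.*

*Proof.* Let $L$ be the framed link obtained by placing $\beta_0,\dots,\beta_N$ on successive levels and applying $\iota$. It belongs to a finite list that does not depend on $n$. The image of $Y_\mu$ is the cable of $L$ with $a_i$ copies of $\beta_i$, for $i\geq1$.

We use two standard facts about colored brackets [KM, Li]. First, taking $a$ parallel copies of a component is equivalent to summing over the colors $a-2j$, for $0\le j\le a/2$, with multiplicities $\binom aj-\binom a{j-1}$. Thus $\langle Y_\mu\rangle$ is an explicit combination of at most $(n+1)^N$ colored brackets of $L$. In each of them, the components of $\beta_0$ have color $1$ and the other colors are at most $n$.

Second, up to a sign determined by the colors and framings, a colored bracket is the Reshetikhin–Turaev invariant of quantum $\mathfrak{sl}_2$, where color $j$ denotes the representation of dimension $j+1$. This invariant is a product of matrices, one for each crossing, maximum and minimum of a Morse diagram. Their entries are explicit products of powers of $q$, quantum binomial coefficients and factors $q^s-q^{-s}$. Each entry can be computed in time $n^{O(1)}$.

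Draw $L$ along the chosen diagram of the dual graph. For $i\ge1$, the curve $\beta_i$ follows each edge at most twice and has at most three arcs near each vertex. It can therefore be drawn so that each horizontal line meets it at most an absolute constant times $h$ times. The strands of $\beta_0$ contribute a constant factor to the dimensions of the matrices.

We thus multiply boundedly many matrices of dimension $n^{O(hN)}$, with $n$-small entries. This takes time $n^{O(hN)}$. ∎

### 5.2. Links of bounded width

A link is in *$b$-bridge position* with respect to a Heegaard surface if it meets each handlebody in $b$ trivial arcs. It is then the plat closure of a surface braid on $2b$ strands. By Remark 3.2, it is described by a word of width $2b$.

**Theorem 5.3.** *Let $w$ be a word of length $m$ and width $k$.*

(a) *The Jones polynomial of $\iota(D(w))$, with any given orientation, can be computed in time $2^km^{O(hN)}$.*

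(b) *For a Heegaard surface of $S^3$ of fixed genus $g\ge1$, the time is $2^km^{O(g)}$. For a link given in $b$-bridge position, it is $4^bm^{O(g)}$.*

*Proof.* (a) Expand $D(w)=\sum a_\mu\gamma_\mu$ by Theorem 4.2. All terms have size at most some $n=O(m)$.

We compute $\langle\gamma_\mu\rangle$ for all $\mu\in\Lambda$ with $|\mu|\le n$, in increasing lexicographic order. For each $\mu$, Theorem 4.3 gives the expansion (5.1), and Lemma 5.2 gives $\langle Y_\mu\rangle$. Then

$$\langle\gamma_\mu\rangle=u_\mu^{-1}\Bigl(\langle Y_\mu\rangle-\sum_{\nu}r_{\mu\nu}\langle\gamma_\nu\rangle\Bigr),$$

and the brackets in the sum are already known.

The coefficients $r_{\mu\nu}$ are $n$-small by Lemma 2.1. The brackets are $n$-small as well, since the links concerned have planar diagrams with $O(n^2)$ crossings. There are $O(n^N)$ steps, so we obtain $\langle D(w)\rangle$ in the stated time.

The Jones polynomial follows by dividing by $\delta$ and correcting for the writhe. The writhe is read from a planar diagram of the framed link $\iota(D(w))$, which can be drawn in time $m^{O(1)}$.

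(b) A Heegaard surface of $S^3$ is standard [W]. So $\Sigma^\circ$ is a boundary connected sum of $g$ standardly embedded one-holed tori. Choose $\Delta$ dual to the spine obtained by attaching $g$ copies of a fixed trivalent spine of the one-holed torus along a path.

Drawing these copies one below the other bounds $h$ by an absolute constant, while $N=6g-2$. Rewriting a word in the corresponding generators of $\pi_1$ preserves its width and its unframed link, and multiplies its length by at most a constant. Now apply (a). ∎

**Corollary 5.4.** *Let $K$ be a knot given as a curve of size $n$ on a fixed surface in $S^3$. Its $j$-th colored Jones polynomial can be computed in time polynomial in $n$ and $j$.*

*Proof.* Up to a framing correction, it is an explicit combination of the brackets of at most $j$ parallel copies of $K$ on the surface. These are multicurves of size at most $jn$. Apply Lemma 3.3 and Theorem 5.3. ∎

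**Example 5.5.** Add $s$ full twists to $r$ adjacent strands of the $(a,b)$ torus knot, where $a,b>0$. The resulting twisted torus knot lies on the genus two Heegaard surface [De], with size $O(a+b+r|s|)$. Its Jones polynomial can therefore be computed in time polynomial in $a$, $b$, $r$ and $|s|$.

## 6. Varying the surface

In this section we show that the surface cannot be made part of the input. We adapt the classical correspondence between smoothings of a medial graph and spanning subgraphs [Th].

### 6.1. A structure constant that is a Tutte evaluation

Let $G$ be a connected graph with $v$ vertices and at least one edge. Replace each edge by two edges with the same endpoints, one *positive* and one *negative*, and call the result $G'$. At each vertex, choose a cyclic order of the half-edges in which the signs alternate. Let $\Sigma_G$ be the corresponding oriented ribbon surface.

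A *corner* is the sector between two consecutive half-edges at a vertex. In the ribbon of each edge, draw two arcs that cross once. The first joins the corners following the edge, in counterclockwise order, at its two ends. The second joins the corners preceding it.

For a positive edge, assign the first arc to $\alpha$ and the second to $\beta$. For a negative edge, do the opposite. Since the signs alternate, the two arcs arriving at a corner have the same label, and we join them there.

Every crossing involves one arc of $\alpha$ and one of $\beta$, so each of $\alpha,\beta$ is embedded. Each component follows a closed non-backtracking walk in $G'$ and is therefore not contractible. Thus $\alpha$ and $\beta$ are multicurves.

**Proposition 6.1.** *Let $T_G$ be the Tutte polynomial of $G$. Then*

$$c_{\alpha\beta}^{\emptyset}=-(q^2+q^{-2})^{v}\;T_G(0,1).$$

*Proof.* Each crossing is smoothed either along its ribbon or across it. Let $F'$ be the set of edges smoothed along their ribbons. The resulting curves form the boundary of the ribbon surface of the spanning subgraph with edge set $F'$.

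If $F'$ is a forest, this boundary consists of $v-|F'|$ contractible circles. Otherwise, some component of the ribbon surface is not a disc. Its boundary circles are non-contractible in that component, and hence in $\Sigma_G$, because the inclusion of a subgraph is injective on fundamental groups. So exactly the forests contribute to $c_{\alpha\beta}^\emptyset$.

A forest in $G'$ is a forest $F$ in $G$ together with a sign for each of its edges. The crossings on a positive and a negative ribbon are opposite. Therefore a pair of edges contributes $1$ if neither is chosen, and the two ways of choosing one of them contribute $q^2+q^{-2}=-\delta$. This gives

$$c_{\alpha\beta}^\emptyset=\sum_{F\text{ forest}}(-\delta)^{|F|}\delta^{v-|F|}=\delta^v\sum_{F\text{ forest}}(-1)^{|F|}.$$

Since $T_G(x,1)=\sum_F(x-1)^{v-1-|F|}$, the last sum equals $(-1)^{v-1}T_G(0,1)$. ∎

**Example 6.2.** If $G$ is a single edge with distinct endpoints, then $\Sigma_G$ is an annulus and both curves are its core. The constant term is $0$, in agreement with $T_G=x$. If $G$ is a single loop, then $\Sigma_G$ is a one-holed torus and the curves have slopes $1$ and $-1$. The constant term is $\delta$, in agreement with $T_G=y$.

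### 6.2. Lower bounds

**Theorem 6.3.** *Given a triangulated surface and two multicurves $\alpha,\beta$ on it, with coordinates written in unary, it is #P-hard to compute $c_{\alpha\beta}^\emptyset$, even at $q=1$. This remains true if the surface is required to be planar, and also if it is required to be closed.*

*Proof.* Evaluating $T_G(0,1)$ is #P-hard [JVW], even for bipartite planar graphs [VW]. Since $T_G$ is multiplicative over components, we may take $G$ connected. The surface $\Sigma_G$, a triangulation of it, and the multicurves $\alpha,\beta$ can be constructed in polynomial time. Proposition 6.1 proves the first assertion.

Suppose that $G$ is a bipartite plane graph, and double its edges in the plane. Label each pair so that its counterclockwise order is $+,-$ at the black endpoint. Its order at the white endpoint is then $-,+$. The signs alternate at every vertex, and $\Sigma_G$ is planar.

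To obtain a closed surface, glue a one-holed torus to each boundary component of $\Sigma_G$. The inclusion of $\Sigma_G$ is injective on fundamental groups. Hence $\alpha$ and $\beta$ remain multicurves, and the same smoothings contribute to $c_{\alpha\beta}^\emptyset$. ∎

The last statement shows that the exponent in Theorem 4.3 has the correct order of growth in the genus. It also shows that the full expansion cannot be written down in time polynomial in the binary length of the coordinates.

**Proposition 6.4.** *On a surface of genus $g\ge1$, there are two multicurves of size $O(n)$ whose product has $(n+1)^g$ nonzero terms.*

*Proof.* Choose $g$ disjoint one-holed tori, and curves $a_i,b_i$ crossing once in the $i$-th torus. Let $t_i$ be the Dehn twist about $a_i$. For a suitable direction of the twist, the skein relation gives $a_ic=q\,t_i(c)+q^{-1}t_i^{-1}(c)$ for every simple closed curve $c$ crossing $a_i$ once. Hence

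$$a_i^nb_i=\sum_{j=0}^n\binom nj q^{\,n-2j}\,t_i^{\,n-2j}(b_i).$$

The product of $\prod_i a_i^n$ and $\prod_i b_i$ is the product of these $g$ sums. Its terms are multicurves, and they are distinguished by the homology classes of their components. ∎

**Remark 6.5.** Proposition 6.4 bounds the length of the output, so it gives no lower bound for the Jones polynomial. We do not know whether the factor $m^{O(g)}$ in Theorem 5.3 can be replaced by $f(g)\,m^{O(1)}$.
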